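\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\bv}{\mathbf v}

\begin{document}

\title{Coupled Painlev\'e V and matrix Painlev\'e VI systems from the
two-parameter self-similarity limit of the $D_4^{(1)}$ hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We identify the self-similarity limit of the $t_3$ flow of the $D_4^{(1)}$
hierarchy with both of its parameters kept independent. It is a system of
three coupled Painlev\'e V equations in two times, and it governs the
isomonodromic deformations of a $4\times4$ linear problem of spectral type
$(3)(1),22,22,22$. The data of its solutions at the origin evolve in the ratio
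of the two parameters by the matrix Painlev\'e VI system.
\end{abstract}

\section{The two-parameter $t_3$ flow of the $D_4^{(1)}$ hierarchy}

We begin with the third flow of the modified Drinfeld--Sokolov hierarchy
\cite{DS} of $D_4^{(1)}$ in the principal gradation. The exponent $3$ of $D_4$
is double, so this flow contains two parameters $\varepsilon_1,\varepsilon_2$.
Aratyn, Gomes, Lobo and Zimerman \cite{AGLZ} showed that for $\varepsilon_2=0$
its self-similarity limit is Sasano's pair of coupled Painlev\'e III equations
\cite{Sasano}. They left the model with two independent parameters for future
work. For $\varepsilon_1\varepsilon_2(\varepsilon_1+\varepsilon_2)\neq0$ we
will prove the following about that model.

\begin{itemize}
\item[(I)] An explicit affine change of variables turns it into the polynomial
Hamiltonian system \eqref{Ha}--\eqref{HamT} of three coupled Painlev\'e V
equations. This system has six canonical variables, two times and $D_4^{(1)}$
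affine Weyl group symmetry.
\item[(II)] It is the system of isomonodromic deformations of the $4\times4$
linear problem \eqref{lax}, of spectral type $(3)(1),22,22,22$. The residues
are explicit polynomials in the canonical variables, and the cross-ratio of
the four poles is $t=\varepsilon_1/(\varepsilon_1+\varepsilon_2)$.
\item[(III)] An open set of its solutions is given near $x=0$ by convergent
series in $x^{3\sigma}$ and $x^{3(1-\sigma)/2}$, where
$0<\operatorname{Re}\sigma<1$. The leading coefficients depend on $t$
according to the matrix Painlev\'e VI system, whose five parameters are
$\sigma$ and the four parameters of the model. The solutions regular at $x=0$
are those with $\sigma=1/3$.
\end{itemize}

In particular the ratio of the two parameters cannot be removed by a
substitution that leads back to the case $\varepsilon_2=0$, as was suggested in
\cite{AGLZ}. The substitutions given there relate the three lines
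$t=0,1,\infty$. Off these lines the reduced equations have order six, while
Sasano's system has order four.

Several earlier results are close to ours. Liu, Wu and Zhang \cite{LWZ}
obtained a loop algebra Lax pair and an affine Weyl group action for the
similarity reductions of all Drinfeld--Sokolov hierarchies, so the existence of
the symmetry in (I) is not new. A derivation of the four-dimensional system
from the $D_4^{(1)}$ hierarchy is attributed to K.~Fuji in \cite{Sasano}. With
other Heisenberg subalgebras, Fuji and Suzuki derived the sixth Painlev\'e
equation and coupled systems of such equations \cite{FS1,FS2,FS3}. The matrix
Painlev\'e VI system is the Schlesinger system of spectral type $22,22,22,211$
in Sakai's classification \cite{Sakai,KNS}. It is also the two-particle
Calogero--Painlev\'e VI system \cite{BCR}. Deformations of linear problems of
the form \eqref{lax} and their Hamiltonian structure are treated in
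\cite{JMMS,Harnad,Boalch}. Our spectral type arises by confluence from the type
$31,31,22,22,22$ studied by Suzuki \cite{Suzuki}. We have not found in the
literature the connection of either linear problem with the $D_4^{(1)}$
hierarchy, which is the content of (II) and (III).

The matrix identities we need are proved in Appendix \ref{app:alg}, and the
details of the changes of variables are in Appendix \ref{app:calc}.

Let $u,v,f,g$ be the four fields of \cite{AGLZ} and put
\[
(y_1,y_2,y_3)=(u,v,f),\qquad
(k_1,k_2,k_3)=(\varepsilon_2,\varepsilon_1,-\varepsilon_1-\varepsilon_2),\qquad
k_1+k_2+k_3=0 .
\]
Throughout, $(a,b,c)$ is a cyclic permutation of $(1,2,3)$ and a prime denotes
$\partial_x$. The flow derived in Section 1 of \cite{AGLZ} reads
$\partial_{t_3}y_a=F_a[k]'$, $\partial_{t_3}g=F_0[k]'$, where
\begin{equation}\label{flux}
\begin{split}
F_a[k]&=k_a\big(y_a''+\tfrac12y_ag'-\tfrac14y_ag^2\big)
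+\tfrac12(k_a-k_c)y_by_c'+\tfrac12(k_a-k_b)y_cy_b'
-\tfrac14y_a(k_cy_b^2+k_by_c^2),\\
F_0[k]&=-\tfrac14\sum_ak_a\,(gy_a^2+2y_ay_a').
\end{split}
\end{equation}
With $Y_a=y_a'+\frac12gy_a+\frac12y_by_c$ and $\sum_ak_a=0$, these expressions
become
\begin{equation}\label{fluxY}
F_a[k]=k_aY_a'-\tfrac12\,(gk_aY_a+y_bk_cY_c+y_ck_bY_b),\qquad
F_0[k]=-\tfrac12\sum_ak_ay_aY_a .
\end{equation}
The equations are invariant under simultaneous permutations of the $y_a$ and
the $k_a$, and under a change of sign of any two of the $y_a$.

The time $t_3$ occurs only in the product $t_3k$. We absorb it into $k$ and
regard the plane $\sum_ak_a=0$ as the plane of the two times of grade three.
For a constant vector $l$ in this plane, let $\partial_l$ be the derivative in
the direction $l$. The two flows are then
\begin{equation}\label{pde}
\partial_ly_a=F_a[l]',\qquad \partial_lg=F_0[l]' .
\end{equation}
They commute \cite{DS}. Since the fluxes have no constant term, this gives
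$\partial_lF_j[\tilde l\,]=\partial_{\tilde l}F_j[l]$ for $j=0,\dots,3$.

\section{Self-similarity reduction with two independent parameters}

A solution of \eqref{pde} is self-similar if each field satisfies
$y(rx,r^3k)=r^{-1}y(x,k)$. On every ray of the $k$-plane this is the ansatz of
\cite{AGLZ}, and the variable $z$ used there is $x$ at $t_3=1$. We consider
holomorphic solutions on small open sets where $x\,k_1k_2k_3\ne0$, and we write
$\xi=x/3$. Combining the scaling condition with \eqref{pde} for $l=k$ and
integrating once gives
\begin{equation}\label{ode}
F_a[k]+\xi y_a=C_a,\qquad F_0[k]+\xi g=C_0 .
\end{equation}
These are the two-parameter equations of \cite{AGLZ}. The integration constants
do not depend on $k$. Indeed, commutativity gives
$\partial_lC_j=F_j[l]+\partial_kF_j[l]+\xi F_j[l]'$, where $\partial_k$ is the
radial derivative, and this vanishes because $F_j[l]$ has scaling weight three.
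Conversely, \eqref{pde} and \eqref{ode} imply the scaling condition. We call
\eqref{pde} together with \eqref{ode} \emph{the model}.

Introduce $P_a=k_aY_a$ and
\[
B_a=\tfrac12(y_bP_c+y_cP_b)-\xi y_a+C_a .
\]
By \eqref{fluxY}, equations \eqref{ode} are equivalent to
\begin{equation}\label{first}
y_a'=\frac{P_a}{k_a}-\tfrac12gy_a-\tfrac12y_by_c,\qquad
P_a'=\tfrac12gP_a+B_a,\qquad
\xi g=C_0+\tfrac12\,y\cdot P .
\end{equation}
The last equation eliminates $g$, so the system has order six.

To include the dependence on $k$, define
\begin{equation}\label{GK}
\begin{split}
D_a&=\tfrac14(y\cdot y)P_a+\tfrac12y_a(y_bP_b+y_cP_c)-\xi y_by_c
+(C_0-\tfrac23)y_a+C_by_c+C_cy_b,\\
G_a&=B_a^2-P_aD_a,\qquad K_a=G_a+\xi P_a^2/k_a .
\end{split}
\end{equation}
We will show that the model is the Hamiltonian system
\begin{equation}\label{Omega}
dy_a=\frac{\partial\Omega}{\partial P_a},\quad
dP_a=-\frac{\partial\Omega}{\partial y_a},\qquad
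\Omega=\frac12\sum_aK_a\,d\log\frac{\xi^3}{k_a}-(y\cdot P)\,d\log\xi .
\end{equation}
The sign $\equiv$ will denote equality up to terms free of the canonical
variables. Adding the three $G_a$ gives
\begin{equation}\label{sumG}
\sum_aG_a=-\tfrac14(y\cdot P)^2-(C_0-\tfrac23)\,y\cdot P
-\xi\sum_aP_ay_by_c+\sum_a(C_a-\xi y_a)^2 .
\end{equation}
Hence the coefficient of $dx$ in $\Omega$ is, in the sense of $\equiv$,
\[
\sum_a\Big(\frac{P_a^2}{2k_a}-\frac12P_ay_by_c+\frac\xi2y_a^2-C_ay_a\Big)
-\frac{(y\cdot P+2C_0)^2}{8\xi},
\]
and its Hamilton equations are \eqref{first}.

The Hamiltonian in the direction $l$ is $H_l=-\frac12\sum_ar_aK_a$, where
$r_a=l_a/k_a$. On solutions of \eqref{first} the fluxes \eqref{fluxY} are
\[
F_a[l]=r_aB_a-\tfrac12r_cy_bP_c-\tfrac12r_by_cP_b,\qquad
F_0[l]=-\tfrac12\sum_ar_ay_aP_a .
\]
Let $\mathcal E=\sum_j(P_j\partial_{P_j}-y_j\partial_{y_j})$. In Appendix
\ref{app:calc} we check that \eqref{first} implies
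\begin{equation}\label{ids}
\begin{split}
B_a'&=-\frac12\frac{\partial K_a}{\partial P_a}
+\frac12\Big(\frac1{k_b}+\frac1{k_c}\Big)P_bP_c,\qquad
2\xi\,(y_aP_a)'=\mathcal EK_a,\\
(y_bP_c)'&=\frac{\partial K_c}{\partial P_a}+\frac{P_bP_c}{k_b},\qquad
(y_cP_b)'=\frac{\partial K_b}{\partial P_a}+\frac{P_bP_c}{k_c}.
\end{split}
\end{equation}
In $F_a[l]'$ the terms $P_bP_c$ add up to
$-\frac12(l_1+l_2+l_3)P_bP_c/(k_bk_c)=0$. Therefore
\[
F_a[l]'=\partial H_l/\partial P_a,\qquad 2\xi F_0[l]'=\mathcal EH_l .
\]
Along \eqref{Omega} we have
$2\xi\,\partial_lg=\partial_l(y\cdot P)=\mathcal EH_l$. So every solution of
\eqref{Omega} solves the model.

For the converse we use the complete integrability of \eqref{Omega}. It is
established in Section \ref{sec:iso}, independently of this paragraph. Given a
solution of the model, take the solution of \eqref{Omega} with the same values
of $y,P$ at a point $(x_0,k_0)$. By \eqref{first} the two agree for all $x$ at
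$k=k_0$. Both satisfy \eqref{pde}, so their derivatives $\partial_ly$ and
$\partial_lg$ agree there as well. Since $P_a=k_aY_a$, so do their derivatives
$\partial_lP$. The point $(x_0,k_0)$ was arbitrary, so the given solution
satisfies \eqref{Omega}.

We now pass to coordinates in which the Painlev\'e structure is visible. Let
\[
\bv_1=(1,-1,-1),\quad \bv_2=(-1,1,-1),\quad \bv_3=(-1,-1,1),\quad \bv_4=(1,1,1),
\]
and replace the integration constants by
\[
\theta_i=-\tfrac14\big(C_0-\tfrac23+\bv_i\cdot C\big)\quad(i=1,\dots,4),\qquad
\theta_0=\tfrac12\big(C_0+\tfrac13\big).
\]
Here $C=(C_1,C_2,C_3)$, and $2\theta_0+\theta_1+\theta_2+\theta_3+\theta_4=1$.
The new times and variables are
\begin{equation}\label{change}
T_a=k_a\Big(\frac{-16\,\xi^3}{k_1k_2k_3}\Big)^{1/2},\qquad
q_a=\frac{\xi\,(y_b+y_c)}{T_a},\qquad
p_a=\frac{T_a\,(P_a-P_b-P_c-2\xi)}{8\xi}.
\end{equation}
We have $T_1+T_2+T_3=0$ and $T_bT_c=-16\xi^3/k_a$. Thus two of the $T_a$ are
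local coordinates on the space of $(x,k)$ modulo scaling. Put
\begin{equation}\label{Ha}
\begin{split}
R_a&=p_a(q_a^2-\nu^2)+\theta_aq_a,\\
\cH_a&=(p_a+\kappa T_a)R_a+(\theta_4-1)\,q_ap_a-p_a(R_b+R_c)\\
&\quad+\big((q_b+q_c)p_b+\theta_b\big)\big((q_b+q_c)p_c+\theta_c\big).
\end{split}
\end{equation}
For now $\kappa=1$ and $\nu=\frac12$; the values $\kappa=\nu=0$ will appear in
Section \ref{sec:zero}. Appendix \ref{app:calc} shows that
\begin{equation}\label{action}
P\cdot dy-\Omega\equiv-4\Big(\sum_ap_a\,dq_a-\sum_a\cH_a\,d\log T_a\Big)
-d\sum_aT_aq_a .
\end{equation}
Neither a constant factor nor an exact form affects Hamilton's equations. The
model is therefore equivalent to
\begin{equation}\label{HamT}
dq_j=\sum_a\frac{\partial\cH_a}{\partial p_j}\,d\log T_a,\qquad
dp_j=-\sum_a\frac{\partial\cH_a}{\partial q_j}\,d\log T_a,\qquad j=1,2,3 .
\end{equation}
After the shift $q_a\to q_a-\frac12$, the first two terms of $\cH_a$ are $T_a$
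times the usual polynomial Hamiltonian of Painlev\'e V in the time $T_a$. The
other two terms couple the three equations.

The B\"acklund transformations are attached to the polynomials
\[
\varphi_0=\tfrac14+q_1q_2+q_2q_3+q_3q_1,\qquad \varphi_a=p_a,\qquad
\varphi_4=1+\sum_ap_a/T_a .
\]
For $i=0,\dots,4$ define
\[
s_i:\quad q_a\to q_a+\frac{\theta_i}{\varphi_i}\frac{\partial\varphi_i}{\partial p_a},
\qquad p_a\to p_a-\frac{\theta_i}{\varphi_i}\frac{\partial\varphi_i}{\partial q_a},
\qquad \theta_j\to\theta_j-a_{ij}\theta_i,
\]
where $(a_{ij})$ is the Cartan matrix of $D_4^{(1)}$ with central node $0$.

The maps $s_1,s_2,s_3$ are canonical and do not involve the times. They
preserve each $R_a$ and change each $\cH_a$ by a constant, so they are
symmetries of \eqref{HamT}. For $i\geq1$, $\varphi_i$ is
$\bv_i\cdot P-2\xi$ times a function of the times. Hence $s_4$ is the conjugate
of $s_1$ by the change of sign of $y_2,y_3,P_2,P_3,C_2,C_3$, and it is a
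symmetry too.

For $s_0$, put $\pi_0=4\xi\varphi_0=\xi-\frac14\sum_ak_ay_a^2$. The last
equation in \eqref{ode} reads $\pi_0'+g\pi_0=2\theta_0$. The map $s_0$ fixes
$y_a$ and $C_a$ and sends $g$ to $g-4\theta_0/\pi_0$, so it preserves this
equation. The fluxes $F_a$ in \eqref{flux} contain $g$ only through
\[
g'-\tfrac12g^2=-\frac{\pi_0''}{\pi_0}+\frac{\pi_0'^2-4\theta_0^2}{2\pi_0^2},
\]
which is even in $\theta_0$. The transformed fields thus satisfy \eqref{ode}
and the equations for $y$ in \eqref{pde}. Since $g$ is a function of $y,y',x,k$
where $\pi_0\ne0$, the comparison argument used above shows that they satisfy
\eqref{Omega}.

Noumi and Yamada \cite{NY} proved that maps of this form obey the Weyl group
relations whenever the $\varphi_i$ obey the Serre relations for the Poisson
bracket. Here $\varphi_0$ depends only on $q$ and the other $\varphi_i$ are
affine functions of $p$. The only relations to check are
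$\{\varphi_i,\{\varphi_i,\varphi_0\}\}=0$. They hold for $i=1,2,3$ because
$\varphi_0$ has degree one in each $q_a$, and for $i=4$ because
$\sum_a(T_bT_c)^{-1}=0$. This proves (I), once integrability is known.

\section{Isomonodromic form of the reduced flow}\label{sec:iso}

In this section $\kappa$ and $\nu$ are arbitrary constants. Let $V$ be a
four-dimensional space, let $e\in V$ and $h\in V^*$ be constant, and consider
\begin{equation}\label{lax}
\frac{\partial\Psi}{\partial\lambda}
=\Big(\kappa\,eh+\sum_a\frac{A_a}{\lambda-\lambda_a}\Big)\Psi,\qquad
\frac{\partial\Psi}{\partial\lambda_a}=-\frac{A_a}{\lambda-\lambda_a}\,\Psi .
\end{equation}
The compatibility conditions are the isomonodromy equations \cite{JMMS}
\begin{equation}\label{jmms}
dA_a=[M_a,A_a],\qquad
M_a=\kappa\,eh\,d\lambda_a+\sum_{j\neq a}A_j\,d\log(\lambda_a-\lambda_j).
\end{equation}
We set $T_a=\lambda_b-\lambda_c$, so that the cross-ratio is
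$(\lambda_3-\lambda_1)/(\lambda_2-\lambda_1)=-T_2/T_3=t$. We also set
\[
\tau_a=-(\theta_0+\theta_b+\theta_c),\qquad \rho=1-\theta_4 .
\]
These four numbers determine the $\theta_i$ and can take any values.

We take $A_a=U_a\bar U_a$, with $U_a:\mathbb C^2\to V$ injective and
$\bar U_a:V\to\mathbb C^2$, subject to
\begin{equation}\label{moment}
\bar U_aU_a=\tau_aI,\qquad A_1+A_2+A_3+\rho=e\beta+\gamma h
\end{equation}
for some $\beta\in V^*$ and $\gamma\in V$. For $\tau_a\neq0$ the first
condition says that $A_a$ is diagonalizable with eigenvalues
$0,0,\tau_a,\tau_a$, which is the type $22$. For $\kappa=h(e)=1$ the leading
term $eh$ is a projector of rank one. The second condition then says that the
$3\times3$ block of $\sum_aA_a$ on its kernel is scalar, which is the type
$(3)(1)$ at infinity.

We will obtain \eqref{HamT} by Hamiltonian reduction. The factorization of the
residues follows \cite{JMMS,Harnad}. It is convenient to treat $e$ and $h$ as
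coordinates too, with the Liouville form and Hamiltonians
\begin{equation}\label{upstairs}
\begin{split}
\vartheta&=\sum_a\tr(\bar U_a\,dU_a)-\beta\,de+(dh)\,\gamma,\\
\Theta&=\sum_a\Tr(A_bA_c)\,d\log T_a+\kappa\sum_a(hA_ae)\,d\lambda_a .
\end{split}
\end{equation}
Here $\Tr$ is the trace on $V$ and $\tr$ is the trace of $2\times2$ matrices.
Hamilton's equations give $de=dh=0$, $dU_a=M_aU_a$ and
$d\bar U_a=-\bar U_aM_a$, and hence \eqref{jmms}. They are completely
integrable, because the coefficients of $\Theta$ are the commuting Gaudin
Hamiltonians and $\Theta$ is closed as a form in the $\lambda_a$. The group
$GL(V)\times GL_2^3$ preserves $\vartheta$ and $\Theta$, and \eqref{moment}
fixes its moment map at a central value.

Let $L_a$ be the image of $U_a$, and suppose that the three planes $L_a$ are
pairwise complementary. Then $L_3$ is the graph of an isomorphism
$L_1\to L_2$. We may therefore identify $V$ with the space of $2\times2$
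matrices so that $L_a=\{\ell_a\eta\}$, where $\eta$ runs over row vectors and
\[
\ell_1=(1,0)^T,\qquad \ell_2=(0,1)^T,\qquad \ell_3=(-1,-1)^T .
\]
The identification is unique up to right multiplication by an invertible
matrix. We say that the data are \emph{in general position} if, in addition,
$e$ is an invertible matrix. On this open set the group acts freely, and each
orbit meets exactly once the slice
\[
U_a\eta=\ell_a\eta,\qquad e=I .
\]

Let $\ell_a^*$ be the row vector $\det(\ell_a,\,\cdot\,)$. The matrices
$n_a=\ell_a\ell_a^*$ and $m_a=\frac12(n_a-n_b-n_c)$ are dual bases of $sl(2)$.
On the slice we write
\[
h(Z)=\tr(\cN Z),\qquad \cN=\nu I+\sum_aq_an_a,\qquad
\gamma=\Gamma+\gamma_0I,\qquad \Gamma=\sum_ap_am_a .
\]
Then $h(e)=2\nu$ and $\vartheta=\sum_ap_a\,dq_a+2\gamma_0\,d\nu$. We show in
Appendix \ref{app:alg} that \eqref{moment} has exactly one solution for given
$h$ and $\gamma$. With $\hat\theta_a=\theta_a+\frac12\theta_0$ it is
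\begin{equation}\label{res}
\begin{split}
A_a(Z)&=\Delta_aZ+n_aZX_a,\qquad
\beta(Z)=\tr\big((\theta_0I-\cN\gamma)Z\big),\\
\Delta_a&=\ell_a(\hat\theta_c\ell_b^*-\hat\theta_b\ell_c^*),\qquad
X_a=\theta_0m_a+\cN\,(p_cn_b-p_bn_c).
\end{split}
\end{equation}
The same appendix gives
\begin{equation}\label{traces}
\Tr(A_bA_c)\equiv\cH_a-\kappa T_aR_a,\qquad hA_ae\equiv R_c-R_b ,
\end{equation}
where the omitted terms depend only on $\nu$ and the $\theta_i$. Since
$\sum_a(R_c-R_b)\,d\lambda_a=\sum_aR_a\,dT_a$, we find
\[
\Theta\equiv\sum_a\cH_a\,d\log T_a .
\]

By Marsden--Weinstein reduction, the flows of \eqref{upstairs} project onto the
Hamiltonian flows of the restriction of $\Theta$ to the slice. The variable
$\gamma_0$ occurs neither in $\Theta$ nor in $A_a$. So $\nu$ is constant,
$\gamma_0$ can be discarded, and $q,p$ obey \eqref{HamT}. It follows that
\eqref{HamT} is completely integrable for all $\kappa$ and $\nu$. By
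\eqref{action} the same is true of \eqref{Omega}, as was needed above.

Now take $\kappa=1$ and $\nu=\frac12$. The projector $eh$ determines $e$ and
$h$ up to a rescaling that belongs to the group. The residues then determine
$\beta$ and $\gamma$ up to the choice of $\gamma_0$. Consequently
\eqref{change} and \eqref{res} give a bijection between local solutions of the
model and isomonodromic families of type $(3)(1),22,22,22$ in general position,
taken up to conjugation. If some $\tau_a$ vanishes, the plane $L_a$ is counted
as part of the data. This proves (II).

\section{The limit $x\to0$ and the matrix Painlev\'e VI system}\label{sec:zero}

We first solve \eqref{first} near $x=0$ at fixed $k$. Choose
$y^0,P^0\in\mathbb C^3$ such that
\begin{equation}\label{sigma}
\sigma=2\theta_0+\tfrac12\,y^0\cdot P^0\qquad\text{satisfies}\qquad
0<\operatorname{Re}\sigma<1 .
\end{equation}
Substitute
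\[
y=x^{(1-3\sigma)/2}\,\hat y,\qquad P=x^{(3\sigma-1)/2}\,\hat P,\qquad
z_1=x^{3\sigma},\qquad z_2=x^{3(1-\sigma)/2},
\]
and put $\chi=xg+1-3\sigma=\frac32(\hat y\cdot\hat P-y^0\cdot P^0)$. With
$\cD=x\partial_x$, equations \eqref{first} become
\begin{equation}\label{hat}
\begin{split}
\cD\hat y_a&=-\tfrac12\chi\hat y_a+\mathcal U_a,\qquad
\mathcal U_a=z_1\hat P_a/k_a-\tfrac12z_2\,\hat y_b\hat y_c,\\
\cD\hat P_a&=\tfrac12\chi\hat P_a+\mathcal V_a,\qquad
\mathcal V_a=z_2\big(\tfrac12\hat y_b\hat P_c+\tfrac12\hat y_c\hat P_b+C_a\big)
-\tfrac13z_2^2\,\hat y_a .
\end{split}
\end{equation}
They imply $\cD\chi=\frac32(\hat P\cdot\mathcal U+\hat y\cdot\mathcal V)$.

Consider the Banach algebra of series $\sum c_{ij}z_1^iz_2^j$ with norm
$\sum|c_{ij}|r^{i+j}$. Let
$\delta=\min(\operatorname{Re}3\sigma,\operatorname{Re}\frac32(1-\sigma))$. On
series without constant term, $\cD$ has an inverse of norm at most $1/\delta$.
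We solve
\[
\begin{split}
\chi&=\tfrac32\,\cD^{-1}(\hat P\cdot\mathcal U+\hat y\cdot\mathcal V),\\
\hat y&=y^0+\cD^{-1}(\mathcal U-\tfrac12\chi\hat y),\qquad
\hat P=P^0+\cD^{-1}(\mathcal V+\tfrac12\chi\hat P).
\end{split}
\]
Insert the first line into the second. Every term under $\cD^{-1}$ then
contains $z_1$ or $z_2$. On the unit ball around $(y^0,P^0)$ the resulting map
thus moves the centre by $O(r)$ and has Lipschitz constant $O(r)$. For small
$r$ it is a contraction. At its fixed point
$\cD(\chi-\frac32\hat y\cdot\hat P)=0$, so $\chi$ has the required value. We
obtain a solution of \eqref{first},
\begin{equation}\label{series}
y=x^{(1-3\sigma)/2}\Big(y^0+\sum_{i+j>0}y^{ij}z_1^iz_2^j\Big),\qquad
P=x^{(3\sigma-1)/2}\Big(P^0+\sum_{i+j>0}P^{ij}z_1^iz_2^j\Big).
\end{equation}
It converges for small $x$ in any sector and is holomorphic in $y^0,P^0,k$.
The data $y^0,P^0$ can be recovered from it by letting $x\to0^+$. Evaluation at
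a small fixed $x$ is therefore an injective holomorphic map between
six-dimensional domains, and the solutions \eqref{series} form an open set.

Next let the data depend on $k$. In the hatted variables each $K_a$ is a
polynomial in $\hat y,\hat P,z_1,z_2$. At $z_1=z_2=0$ it reduces to
$G_a^0=G_a|_{\xi=0}$. This leads to the limiting system
\begin{equation}\label{limit}
dy^0_a=\frac{\partial\Omega^0}{\partial P^0_a},\quad
dP^0_a=-\frac{\partial\Omega^0}{\partial y^0_a},\qquad
\Omega^0=-\frac12\sum_aG_a^0(y^0,P^0)\,d\log k_a .
\end{equation}
It conserves $\sigma$, since $\mathcal EG_a^0=0$. We claim that \eqref{series}
solves the model if and only if $(y^0,P^0)$ solves \eqref{limit}.

Suppose that \eqref{series} solves the model. Then
$\partial_l(y\cdot P)=\mathcal EH_l=O(x^\delta)$ as $x\to0^+$, so $\sigma$ does
not depend on $k$. The equations in $k$ then keep their Hamiltonian form in
the hatted variables, and their limit is \eqref{limit}.

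Conversely, suppose that \eqref{limit} holds. Let $\mathbf e$ be
$\partial_l(\hat y,\hat P)$ minus the Hamiltonian vector field of $H_l$. Then
$\mathbf e=O(x^\delta)$. By the integrability of \eqref{Omega}, $\mathbf e$
satisfies the linearization of \eqref{hat}, which has the form
\[
\cD\mathbf e=\big(J+O(x^\delta)\big)\mathbf e,\qquad
J(\dot y,\dot P)=\tfrac34\,(P^0\cdot\dot y+y^0\cdot\dot P)\,(-y^0,P^0).
\]
Since $J^2=0$, there is a norm in which $\|J\|\le\delta/4$. In that norm
$\|\mathbf e(x)\|\geq(x/x_0)^{\delta/2}\|\mathbf e(x_0)\|$ for small
$0<x<x_0$. Together with $\mathbf e=O(x^\delta)$ this forces $\mathbf e=0$, and
the claim follows.

It remains to identify \eqref{limit}. By \eqref{sumG}, $\sum_aG_a^0$ is a
function of $y^0\cdot P^0$ with derivative $1-\sigma$. Put
$\Lambda=(k_1k_2k_3)^{(1-\sigma)/2}$. Then $\Lambda y^0$ and $P^0/\Lambda$ obey
the Hamilton equations of
\[
\Omega^0+\frac12\Big(\sum_aG_a^0\Big)\,d\log(k_1k_2k_3)
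=\frac12\sum_aG_a^0\,d\log(k_bk_c).
\]
By the last paragraph of Appendix \ref{app:calc}, the variables
\begin{equation}\label{change0}
T_a=k_a,\qquad q_a=\frac{\Lambda\,(y^0_b+y^0_c)}{k_a},\qquad
p_a=\frac{k_a\,(P^0_a-P^0_b-P^0_c)}{8\Lambda}
\end{equation}
transform these equations into \eqref{HamT} with $\kappa=\nu=0$. Moreover
$\sum_aq_ap_a=-\frac14\,y^0\cdot P^0=\theta_0-\frac12\sigma$.

For $\kappa=0$ the problem \eqref{lax} is Fuchsian and \eqref{jmms} is the
Schlesinger system. For $\nu=0$ we have
\[
h(e)=0,\qquad h(\gamma)=\theta_0-\tfrac12\sigma,\qquad
\beta(e)=\theta_0+\tfrac12\sigma .
\]
So $e\beta+\gamma h$ has rank at most two and eigenvalues
$0,0,\theta_0\pm\frac12\sigma$. The exponents of the Fuchsian problem are
\begin{equation}\label{scheme}
\lambda=\lambda_a:\ (0,0,\tau_a,\tau_a),\qquad
\lambda=\infty:\ \big(\rho,\ \rho,\ \rho-\theta_0-\tfrac12\sigma,\
\rho-\theta_0+\tfrac12\sigma\big).
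\end{equation}
For $\tau_1\tau_2\tau_3\ne0$ and $\sigma\ne\pm2\theta_0$ this is the spectral
type $22,22,22,211$. Its Schlesinger system is the matrix Painlev\'e VI system
\cite{Sakai,KNS}.

Every Fuchsian problem of this type in general position occurs. Given its
residues, let $e$ be the eigenvector of $\sum_aA_a+\rho$ with eigenvalue
$\theta_0+\frac12\sigma$, and let $h$ be the left eigenvector with eigenvalue
$\theta_0-\frac12\sigma$. Then $h(e)=0$, and the spectral decomposition has the
form \eqref{moment}. Section \ref{sec:iso} now applies with $\nu=0$. The only
freedom left is the normalization of $h$, which acts by
$(y^0,P^0)\to(ry^0,P^0/r)$. The six constants in \eqref{series} are thus
$\sigma$, this normalization, and the four initial values of the matrix
Painlev\'e VI system.

The exponent $\sigma$ can be read off from the monodromy, by the limiting
argument that Jimbo \cite{Jimbo} used for the classical Painlev\'e equations.
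Along \eqref{series}, the variables \eqref{change} satisfy
$q=O(x^{-3\sigma/2})$ and $p=O(x^{3\sigma/2})$. The residues \eqref{res}
therefore converge to the residues built from \eqref{change0} with $\nu=0$.
Rescale $\lambda$ by a multiple of $x^{3/2}$ so that the poles stay fixed. The
term $eh$ then becomes $O(z_2)$, and \eqref{lax} tends to the Fuchsian problem.
Traces of monodromy matrices do not depend on $x$, so they are the same for the
two problems. In particular, the monodromy $\mathcal M$ along a large
positively oriented circle satisfies
\[
\Tr\mathcal M=2e^{-2\pi i\rho}\big(1+e^{2\pi i\theta_0}\cos\pi\sigma\big).
\]

Finally, suppose that $y$ and $g$ are holomorphic at $x=0$. Then $xg$ vanishes
there, so the values of $y,P$ at $x=0$ give $\sigma=\frac13$ in \eqref{sigma},
and $z_1=z_2=x$. These values determine the Taylor coefficients through
\eqref{hat}, because $j-J$ is invertible for $j\geq1$. The solution is
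therefore \eqref{series}. Conversely, for $\sigma=\frac13$ the series
\eqref{series} and $g=\chi/x$ are holomorphic at $x=0$. So the Cauchy data of
the regular self-similar solutions evolve by the matrix Painlev\'e VI system in
which the two simple exponents at infinity differ by $\frac13$. This completes
the proof of (III).

The three lines on which \cite{AGLZ} found Sasano's system are the fixed
singularities $t=0,1,\infty$ of the model. There two finite poles of
\eqref{lax} collide. We have not studied the behaviour of solutions in this
limit, nor the solutions that lie outside the open set \eqref{series}.

\appendix

\section{Algebraic background on the residues}\label{app:alg}

The vectors $\ell_a$ satisfy $\ell_1+\ell_2+\ell_3=0$ and
$\ell_a^*\ell_b=-\ell_b^*\ell_a=1$. It follows that
\[
m_a=\tfrac12(\ell_b\ell_c^*+\ell_c\ell_b^*),\qquad
\tr(n_am_j)=\delta_{aj},\qquad [m_b,m_c]=-n_a .
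\]
In particular $X_a=\theta_0m_a+\cN[m_a,\Gamma]$. As for any pair of dual bases
of $sl(2)$,
\begin{equation}\label{fierz}
\sum_an_aZm_a=(\tr Z)\,I-\tfrac12Z .
\end{equation}

We first check that \eqref{res} solves \eqref{moment}. We have
\[
\Delta_a\ell_b=\hat\theta_b\ell_a,\qquad \Delta_a\ell_c=\hat\theta_c\ell_a,\qquad
\Delta_a\ell_a=\tau_a\ell_a .
\]
Hence $A_a$ maps $V$ into $L_a$ and acts on $L_a$ as $\tau_a$. This is the
first condition. The same relations give
$\sum_a\Delta_a=-(\hat\theta_1+\hat\theta_2+\hat\theta_3)I$. By \eqref{fierz},
\[
\sum_an_aZX_a=-\tfrac12\theta_0Z+\tr\big((\theta_0I-\cN\Gamma)Z\big)\,I
+\tr(\cN Z)\,\Gamma .
\]
Since $\hat\theta_1+\hat\theta_2+\hat\theta_3+\frac12\theta_0=\rho$, this is
the second condition for $\gamma_0=0$. The terms with $\gamma_0$ cancel between
$e\beta$ and $\gamma h$.

For uniqueness, take two solutions with the same $h$ and $\gamma$. The
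difference of their $A_a$ maps $V$ into $L_a$ and vanishes on $L_a$, so it has
the form $Z\mapsto n_aZ\tilde X_a$. Write the difference of their $\beta$ as
$Z\mapsto\tr(Z\tilde Y)$. By \eqref{moment} and \eqref{fierz},
\[
\sum_an_aZ\tilde X_a=\sum_an_aZ\tilde Ym_a+\tfrac12Z\tilde Y
\qquad\text{for all }Z .
\]
The matrices $I,n_1,n_2,n_3$ are linearly independent. Hence $\tilde Y=0$ and
$\tilde X_a=0$.

To compute the traces we use
\[
\ell_a^*\cN\ell_a=-(q_b+q_c),\qquad \ell_b^*\cN\ell_c=q_a+\nu,\qquad
\ell_c^*\cN\ell_b=q_a-\nu .
\]
They imply
\[
\begin{split}
&\tr(\cN n_a\cN n_a)=(q_b+q_c)^2,\qquad \tr(\cN n_b\cN n_c)=q_a^2-\nu^2,\\
&\tr(\cN n_am_a)=\nu+\tfrac12(q_b-q_c),\qquad
\tr(\cN n_am_b)=-\tr(\cN n_am_c)=\tfrac12(q_b+q_c).
\end{split}
\]
Therefore
\[
\begin{split}
\tr X_a&=p_b(q_a+q_b)-p_c(q_a+q_c),\\
\tr(X_bX_c)&\equiv p_ap_b(q_b^2-\nu^2)+p_ap_c(q_c^2-\nu^2)-p_a^2(q_a^2-\nu^2)
-p_bp_c(q_b+q_c)^2\\
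&\quad+\tfrac12\theta_0\big[(p_b+p_c)(q_b+q_c)+p_a(2q_a-q_b-q_c)\big].
\end{split}
\]
Now $A_b(\ell_c\eta)=\ell_b\eta\,(\hat\theta_c+X_b)$ and
$A_c(\ell_b\eta)=\ell_c\eta\,(\hat\theta_b-X_c)$. This gives
\[
\Tr(A_bA_c)\equiv-\tr(X_bX_c)+\hat\theta_b\tr X_b-\hat\theta_c\tr X_c .
\]
The part quadratic in $p$ agrees with that of $\cH_a$. The part linear in $p$
is
\[
(q_b+q_c)(\theta_cp_b+\theta_bp_c)
-p_a\big[(2\theta_0+\theta_b+\theta_c)q_a+\theta_bq_b+\theta_cq_c\big],
\]
and $-(2\theta_0+\theta_b+\theta_c)=\theta_a+\theta_4-1$. This proves the first
formula in \eqref{traces}. The second follows from
\[
\begin{split}
hA_ae&=\tr(\cN\Delta_a)+\tr(\cN n_aX_a)\\
&=\hat\theta_c(q_c-\nu)-\hat\theta_b(q_b+\nu)
+\theta_0\big(\nu+\tfrac12(q_b-q_c)\big)+p_c(q_c^2-\nu^2)-p_b(q_b^2-\nu^2)\\
&=R_c-R_b-\nu(\theta_b+\theta_c).
\end{split}
\]

\section{Main expressions in the changes of variables}\label{app:calc}

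We start with \eqref{ids}. The definitions \eqref{GK} give
\[
\begin{split}
\frac{\partial K_a}{\partial P_a}&=-D_a-\tfrac14(y\cdot y)P_a+\frac{2\xi P_a}{k_a},
\qquad \frac{\partial K_c}{\partial P_a}=y_bB_c-\tfrac12y_ay_cP_c,\\
\mathcal EK_a&=2\xi\Big(\frac{P_a^2}{k_a}-\tfrac12P_ay_by_c+y_aB_a\Big).
\end{split}
\]
Equations \eqref{first} give
\[
(y_bP_j)'=\Big(\frac{P_b}{k_b}-\tfrac12y_ay_c\Big)P_j+y_bB_j\qquad(j=1,2,3).
\]
These formulas, and those with $b$ and $c$ interchanged, prove all identities
in \eqref{ids} except the one for $B_a'$. That one follows from
$B_a'=\frac12(y_bP_c+y_cP_b)'-(\xi y_a)'$ and
\[
\begin{split}
(\xi y_a)'&=\tfrac13y_a+\xi P_a/k_a-\tfrac12\xi y_by_c-\tfrac14(y\cdot P+2C_0)\,y_a,\\
y_bB_c+y_cB_b&=\tfrac12y_a(y_bP_b+y_cP_c)+\tfrac12(y_b^2+y_c^2)P_a
-2\xi y_by_c+C_by_c+C_cy_b .
\end{split}
\]

We turn to \eqref{action}, and write $\delta_a=d\log T_a$. By \eqref{change},
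$\xi y_a=\frac12(T_bq_b+T_cq_c-T_aq_a)$. Hence
\[
P\cdot dy+(y\cdot P)\,d\log\xi=\xi^{-1}P\cdot d(\xi y)
=-4\sum_ap_a(dq_a+q_a\delta_a)-d\sum_aT_aq_a .
\]
Also $d\log(\xi^3/k_a)=\delta_b+\delta_c$. So \eqref{action} amounts to
\begin{equation}\label{goal}
-\frac18\sum_a(K_b+K_c)\,\delta_a\equiv\sum_a(\cH_a+q_ap_a)\,\delta_a .
\end{equation}

To evaluate the $G_a$, introduce for $i=1,\dots,4$
\[
w_i=\tfrac12\bv_i\cdot y,\qquad \pi_i=\tfrac12\bv_i\cdot P-\xi,\qquad
S_i=\big(\pi_i,\ \pi_iw_i-2\theta_i,\ \pi_iw_i^2-4\theta_iw_i\big).
\]
Give the triples $S=(S^+,S^0,S^-)$ the scalar product with
$\langle S,S\rangle=(S^0)^2-S^+S^-$. Then $\langle S_i,S_i\rangle=4\theta_i^2$
and
\begin{equation}\label{SS}
\langle S_i,S_j\rangle\equiv-\tfrac12\pi_i\pi_j(w_i-w_j)^2
-2(w_i-w_j)(\theta_j\pi_i-\theta_i\pi_j).
\end{equation}
The components of the vectors $\bv_i$ satisfy $v_{ia}v_{ib}=v_{ic}$ and
$\sum_iv_{ia}=0$. Expanding with these rules gives
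$\frac12\sum_iv_{ia}S_i=(P_a,B_a,D_a)$, and $G_a$ is the square of this vector.
It follows that
\[
G_b+G_c\equiv-\langle S_a,S_4\rangle-\langle S_b,S_c\rangle .
\]
In the variables \eqref{change},
\begin{equation}\label{wpi}
w_a-w_4=-\frac{T_aq_a}{\xi},\qquad \pi_a=\frac{4\xi p_a}{T_a},\qquad
\pi_4=-4\xi-\pi_1-\pi_2-\pi_3 .
\end{equation}
With $\zeta_a=p_aq_a^2+\theta_aq_a$, formula \eqref{SS} yields
\[
\begin{split}
\tfrac18\langle S_a,S_4\rangle&\equiv
\zeta_a\Big(T_a+p_a+\frac{T_a}{T_b}p_b+\frac{T_a}{T_c}p_c\Big)+\theta_4q_ap_a,\\
\tfrac18\langle S_b,S_c\rangle&\equiv 2q_bp_bq_cp_c+\theta_cq_bp_b+\theta_bq_cp_c
-\frac{T_b}{T_c}\zeta_bp_c-\frac{T_c}{T_b}\zeta_cp_b .
\end{split}
\]
The ratios of times disappear from the sum in \eqref{goal}. Indeed,
$T_1+T_2+T_3=0$ implies
\[
\frac{T_a}{T_b}(\delta_a-\delta_c)=\delta_c-\delta_b,
\]
and likewise with $b$ and $c$ interchanged. The contribution of the $G$'s to
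the coefficient of $\delta_a$ is therefore
\begin{equation}\label{partG}
\begin{split}
&(T_a+p_a)\zeta_a+\theta_4q_ap_a+\zeta_b(p_c-p_a)+\zeta_c(p_b-p_a)\\
&\qquad+2q_bp_bq_cp_c+\theta_cq_bp_b+\theta_bq_cp_c .
\end{split}
\end{equation}
For the rest of $K_a$ we use $P_a=-2\xi(1+2p_b/T_b+2p_c/T_c)$, which gives
\[
-\frac{\xi P_a^2}{8k_a}\equiv\frac18\Big(\frac{T_c}{T_b}p_b^2+\frac{T_b}{T_c}p_c^2
+2p_bp_c+T_cp_b+T_bp_c\Big).
\]
Multiply by $\delta_b+\delta_c$, sum over $a$, and use
$T_b(\delta_a+\delta_b)+T_c(\delta_a+\delta_c)=-2T_a\delta_a$. The resulting
coefficient of $\delta_a$ is
\begin{equation}\label{partP}
-\tfrac14\,p_a\,(T_a+p_a-p_b-p_c).
\end{equation}
Since $R_a=\zeta_a-\frac14p_a$, the sum of \eqref{partG} and \eqref{partP} is
$\cH_a+q_ap_a-\theta_b\theta_c$ with $\kappa=1$ and $\nu=\frac12$. This proves
\eqref{goal}.

The same calculation applies to \eqref{change0}, with $\xi=0$ and with
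$\Lambda y^0,P^0/\Lambda$ in place of $y,P$. Now
$P\cdot dy=-4\sum_ap_a(dq_a+q_a\delta_a)$, and \eqref{wpi} is replaced by
\[
w_a-w_4=-T_aq_a,\qquad \pi_a=4p_a/T_a,\qquad \pi_4=-\pi_1-\pi_2-\pi_3 .
\]
The term $T_a\zeta_a$ drops out of \eqref{partG}, and \eqref{partP} is absent.
What remains is $\cH_a+q_ap_a-\theta_b\theta_c$ with $\kappa=\nu=0$.

\end{document}
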